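\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\DD{\mathcal D}
\def\OP{\mathcal T}
\def\LL{\Lambda}
\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Supercritical SQG beyond the Osgood condition]{Global well-posedness for supercritical surface quasi-geostrophic equations beyond the Osgood condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
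We study the critically dissipative surface quasi-geostrophic equation with velocity $u=\nabla^\perp\LL^{-1}m(\LL)\theta$, for which global regularity is known when $m$ has roughly logarithmic growth. We prove a global regularity criterion that involves only $m-rm'$, along a sequence of scales. It covers all non-decreasing H\"ormander-Mikhlin symbols of order less than one with $\int^\infty dr/(rm(r))=\infty$. For every $\alpha<1$ it also covers certain non-decreasing symbols with $m(r)\geq r^\alpha$ at all frequencies. For general constitutive laws subject only to kernel bounds, we show that the integral condition is sharp: whenever it fails, there is an incompressible Hamiltonian law for which a smooth solution blows up in finite time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The surface quasi-geostrophic (SQG) equation has served since \cite{CMT} as a two dimensional testing ground for the regularity problems of fluid mechanics. A scalar $\theta$ is transported by the velocity $\nabla^\perp\LL^{-1}\theta$ and damped by a power of $\LL=(-\Delta)^{1/2}$. The strongest quantity known to be controlled is $\|\theta\|_{L^\infty}$, and relative to it the first power of $\LL$ is critical. In that case smooth solutions are global, by the work of Kiselev-Nazarov-Volberg \cite{KNV} and Caffarelli-Vasseur \cite{CV}; see also \cite{CoV}. For smaller powers the large data problem is open.

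Dabkowski, Kiselev and Vicol \cite{DKV} entered the supercritical regime through the equation
\begin{align}
&\partial_t\theta+(u\cdot\nabla)\theta+\LL\theta=0,\qquad \theta(\cdot,0)=\theta_0,\label{EQ:1}\\
&u=\nabla^\perp\LL^{-1}m(\LL)\theta,\label{EQ:2}
\end{align}
on $\TT^2=(\RR/2\pi\ZZ)^2$. They proved global regularity for slowly varying, non-decreasing symbols with $m(r)=o(\ln\ln r)$. Xue and Zheng \cite{XZ} reached roughly logarithmic growth. Lazar and Xue \cite{LX} treated $m(r)\leq C\ln r$ with rough data on the plane, and Choi \cite{Choi} allowed logarithmic factors in both the velocity and the dissipation. When the supercriticality is placed in the dissipation, Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV} proved global regularity under an integral condition, which they showed to be sharp for the Burgers equation. Its counterpart for \eqref{EQ:1}--\eqref{EQ:2} is the Osgood condition
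\begin{equation}\label{eq:osgood}
\int_1^\infty\frac{dr}{r\,m(r)}=\infty.
\end{equation}
To our knowledge, \eqref{eq:osgood} holds for every non-decreasing symbol of order less than one for which global regularity has been established.

We ask here whether \eqref{eq:osgood} is a true barrier. We show that it is not necessary for the global regularity of \eqref{EQ:1}--\eqref{EQ:2}, although it is the exact limit of what kernel bounds and incompressibility can give.

Let $m\in C^4([1/2,\infty))$ be a real symbol of order $\beta\in(0,1)$, that is,
\begin{equation}\label{eq:m:order}
|r^km^{(k)}(r)|\leq Cr^\beta,\qquad 0\leq k\leq4.
\end{equation}
We measure the strength of the nonlinearity at frequency $r$ by
\[
b(r)=\max_{0\leq k\leq3}\Big|r^k\frac{d^k}{dr^k}\big(m(r)-rm'(r)\big)\Big|.
\]
For $\sigma\in(0,1)$, a \emph{$\sigma$-weight} is a function $\mu\colon(0,\infty)\to[1,\infty)$ such that
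\begin{equation}\label{eq:weight}
\mu(r)\leq\mu(\rho)\max\{r/\rho,\rho/r\}^\sigma\qquad\text{for all }r,\rho>0.
\end{equation}
Our main result is the following.

\begin{theorem}[\bf Global regularity]\label{thm:main}
Let $m$ satisfy \eqref{eq:m:order}. Suppose that there are $\sigma\in(0,1)$, $\lambda>3/(3-2\beta)$, numbers $N_n\geq1$ and $\sigma$-weights $\mu_n$ such that
\begin{equation}\label{eq:criterion}
b\leq\mu_n\ \text{ on }[1/2,N_n^\lambda],\qquad \lim_{n\to\infty}\int_1^{N_n}\frac{dr}{r\mu_n(r)}=\infty.
\end{equation}
Then for every $\theta_0\in C^\infty(\TT^2)$ the system \eqref{EQ:1}--\eqref{EQ:2} has a unique global smooth solution, and $\sup_{t\geq0}\|\nabla\theta(t)\|_{L^\infty}<\infty$.
\end{theorem}

With a single weight we obtain the full Osgood range. This is the velocity analogue of \cite{DKSV}. It contains the theorem of \cite{DKV}, needs no slow variation, and allows for instance $m(r)=\ln r\,\ln\ln r$ for large $r$.

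\begin{corollary}[\bf Osgood symbols]\label{cor:osgood}
Let $m\geq1$ be non-decreasing, with $|r^km^{(k)}|\leq Cm$ for $k\leq4$ and $m(r)\leq Cr^\beta$ for some $\beta\in(0,1)$. If \eqref{eq:osgood} holds, then so does the conclusion of Theorem~\ref{thm:main}.
\end{corollary}

By letting the weight depend on $n$ we reach symbols that are supercritical by a power.

\begin{corollary}[\bf Symbols of power growth]\label{cor:power}
Let $0<\alpha<1$ and $6\alpha/(1+5\alpha)<\beta<1$. There is a smooth non-decreasing symbol $m$, with $|r^km^{(k)}|\leq C_km$ for all $k$ and
\[
r^\alpha\leq m(r)\leq Cr^\beta\qquad\text{for all }r\geq1/2,
\]
for which the conclusion of Theorem~\ref{thm:main} holds. One may also arrange that $m(r)=r^\alpha$ on a sequence of intervals $[r_n,r_n^n]$ with $r_n\to\infty$.
\end{corollary}

Corollary~\ref{cor:power} depends on the algebraic form of \eqref{EQ:2}. To make this precise, we call a linear map $\theta\mapsto u$ a \emph{law of size $\mu$} if
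\[
u(x)=\sum_{j\geq0}\int_{\TT^2}K_j(x,y)\theta(y)\,dy,
\]
where the vector valued $C^1$ kernels $K_j$ satisfy, for some constant $A$,
\begin{equation}\label{eq:law}
\int_{\TT^2}K_j(x,y)\,dy=0,\qquad |K_j|+2^{-j}|\nabla_xK_j|\leq\frac{A\,\mu(2^j)\,2^{2j}}{(1+2^j\dist(x,y))^{4}}.
\end{equation}
By Lemma~\ref{lemma:block} below, \eqref{EQ:2} is such a law whenever $|r^km^{(k)}|\leq C\mu$ for $k\leq4$.

\begin{theorem}[\bf Sharp threshold for general laws]\label{thm:sharp}
Let $\mu$ be a $\sigma$-weight.
\begin{enumerate}
\item[(i)] Suppose $\int_1^\infty\frac{dr}{r\mu(r)}=\infty$. For any law of size $\mu$, smooth solutions of \eqref{EQ:1} satisfy a bound on $\|\nabla\theta(t)\|_{L^\infty}$ that depends only on $\mu$, $A$ and $\|\theta_0\|_{C^1}$.
\item[(ii)] Suppose $\int_1^\infty\frac{dr}{r\mu(r)}<\infty$. There is a law of size $\mu$ of the form $u=\nabla^\perp\OP\theta$, with $\OP$ symmetric on $L^2$, such that \eqref{EQ:1} is locally well-posed in $C^\infty(\TT^2)$ and the gradient of some smooth solution becomes unbounded in finite time.
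\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:open}
We do not settle the cases $m(r)=r^\alpha$ or $m(r)=(\ln r)^{1+\eps}$. If $m>0$ and $\limsup rm'/m<1$, then \eqref{eq:criterion} forces \eqref{eq:osgood}. The symbols in Corollary~\ref{cor:power} escape this because they are proportional to $r$ on a sparse sequence of long intervals. In the other direction, the operator $\OP$ is not translation invariant, so Theorem~\ref{thm:sharp} gives no blow-up for a law of the form \eqref{EQ:2}.
\end{remark}

The proof of Theorem~\ref{thm:main} starts from the identity $\nabla^\perp\theta\cdot\nabla\theta=0$, by which $m(r)$ and $m(r)-cr$ define the same equation. This fact is well known, and lies behind Ohkitani's model (see \cite{CJNO}). We choose $c$ depending on the initial datum, so that $m(r)-cr$ is controlled by $\mu_n$ up to the frequency $N_n^\lambda$. That part of the velocity is handled by the nonlocal maximum principle of \cite{KNV}. We use the idea, from \cite{K,DKSV,CoV}, of absorbing the small scales of the velocity into the dissipation, in a form that needs no symmetry of the kernel. Above $N_n^\lambda$ the new symbol has order one, and the maximum principle cannot handle it. We show that these frequencies stay negligible, by an energy estimate that uses the commutator structure exploited in \cite{CCCGW}. Each estimate needs the other, and we close them together.

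In Theorem~\ref{thm:sharp}(ii) the flow presses fluid of opposite signs together along an axis, as in the linear counterexamples of Silvestre, Vicol and Zlato\v s \cite{SVZ}. Here the drift is generated by the solution. The use of a constitutive law without translation invariance to obtain blow-up follows Tao's work on the Euler equations \cite{Tao}.

\section{Preliminaries}\label{sec:prelim}

We identify functions on $\TT^2$ with periodic functions on $\RR^2$, and write $\nabla^\perp=(-\partial_2,\partial_1)$. Fix $0\leq\chi\in C_c^\infty((1/2,2))$ with $\sum_{j\in\ZZ}\chi(2^{-j}r)=1$ for $r>0$. Let $P_j$ be the projection onto the frequencies $2^{j-1}\leq|\zeta|\leq2^{j+1}$. For an integer $s\geq4$ we set
\[
X=\|\LL^s\theta\|_{L^2}=\|\nabla^s\theta\|_{L^2},\qquad X_j=\|\LL^sP_j\theta\|_{L^2},\qquad Y=\|\LL^{s+1/2}\theta\|_{L^2}.
\]
When $u$ is divergence free, the $L^2$ and $L^\infty$ norms of a smooth solution of \eqref{EQ:1} do not increase. Interpolation then gives
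\begin{equation}\label{eq:YX}
Y^2\geq c\,X^{2+1/s},\qquad c=c(s,\theta_0)>0.
\end{equation}

\begin{proposition}[\bf Local existence]\label{prop:LWP}
Let $m$ satisfy \eqref{eq:m:order} and let $\theta_0\in C^\infty(\TT^2)$. Then \eqref{EQ:1}--\eqref{EQ:2} has a unique local smooth solution, which continues for as long as $\|\nabla^2\theta\|_{L^\infty}$ stays bounded.
\end{proposition}

Proposition~\ref{prop:LWP} and the next lemma are proved in the Appendix.

\begin{lemma}[\bf Estimates for one dyadic block]\label{lemma:block}
Let $j\geq0$, and let $g$ be a real $C^4$ function supported in $[2^{j-1},2^{j+1}]$, with $|g^{(k)}|\leq G2^{-jk}$ for $0\leq k\leq4$. Then $g(\LL)$ is convolution on $\TT^2$ with a kernel $W$ satisfying
\begin{equation}\label{eq:kernel}
|\nabla^kW(z)|\leq C_kG\,2^{j(2+k)}(1+2^j|z|)^{-4},\qquad z\in[-\pi,\pi]^2,\quad k\geq0.
\end{equation}
If $\psi=g(\LL)\theta$ and $I=\langle\nabla^s(\nabla^\perp\psi\cdot\nabla\theta),\nabla^s\theta\rangle_{L^2}$, then
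\begin{equation}\label{eq:block}
|I|\leq C_s\|\nabla^2\psi\|_{L^\infty}X^2+C_sG\min\big\{2^j\|\nabla\theta\|_{L^\infty},\|\nabla^2\theta\|_{L^\infty}\big\}X_jX.
\end{equation}
\end{lemma}

\begin{definition}[\bf Modulus of continuity]
A modulus of continuity is a continuous, strictly increasing, concave, piecewise $C^2$ function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, $\omega'(0+)<\infty$ and $\omega''(0+)=-\infty$. A function $f$ obeys $\omega$ if $|f(x)-f(y)|<\omega(|x-y|)$ whenever $x\neq y$.
\end{definition}

We write $\omega'$ for the right derivative. The following two lemmas are due to \cite{KNV}; see also \cite[Section 2]{DKV}. Neither depends on the equation.

\begin{lemma}[\bf Breakthrough scenario]\label{lemma:break}
Let $\theta$ be smooth on $\TT^2\times[0,T]$. Suppose it obeys $\omega$ at $t=0$, but not at every $t\leq T$. Then there are $t_1\in(0,T]$ and $x\neq y$ such that $\theta(\cdot,t)$ obeys $\omega$ for $t<t_1$, and $\theta(x,t_1)-\theta(y,t_1)=\omega(|x-y|)$.
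\end{lemma}

In this situation we omit $t_1$ from the notation, and put
\[
\xi=|x-y|,\qquad \DD=\LL\theta(x)-\LL\theta(y).
\]
Periodicity and the strict monotonicity of $\omega$ imply $\xi\leq\pi\sqrt2$.

\begin{lemma}[\bf Dissipation control]\label{lemma:D}
In the breakthrough scenario,
\begin{align*}
\DD\geq{}&\frac1\pi\int_0^{\xi/2}\frac{2\omega(\xi)-\omega(\xi+2\eta)-\omega(\xi-2\eta)}{\eta^2}\,d\eta\\
&+\frac1\pi\int_{\xi/2}^\infty\frac{2\omega(\xi)-\omega(2\eta+\xi)+\omega(2\eta-\xi)}{\eta^2}\,d\eta,
\end{align*}
and both integrands are non-negative.
\end{lemma}

The dissipation also controls the oscillation of $\theta$ around each of the two points separately.

\begin{lemma}[\bf Oscillation at the breakthrough points]\label{lemma:osc}
In the breakthrough scenario, let $d(z)=\omega(\xi)-\theta(x+z)+\theta(y+z)$. Then $d\geq0$, $\int_{\RR^2}d(z)|z|^{-3}dz=2\pi\DD$, and
\begin{equation}\label{eq:osc}
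|\theta(p+z)-\theta(p)|\leq d(z)+\omega'(\xi)|z|\qquad\text{for }p\in\{x,y\},\ z\in\RR^2.
\end{equation}
Moreover $\nabla\theta(x)=\nabla\theta(y)$ and $|\nabla\theta(x)|\leq\omega'(\xi)$.
\end{lemma}

\begin{proof}
By continuity in time, $|\theta(p)-\theta(p')|\leq\omega(|p-p'|)$ for all $p,p'$. Hence $d\geq0=d(0)$, which gives $\nabla\theta(x)=\nabla\theta(y)$. The formula for $\DD$ is the singular integral representation of $\LL$. Next, write
\[
d(z)=[\theta(x)-\theta(x+z)]+[\theta(y+z)-\theta(y)].
\]
The brackets equal $\omega(\xi)-(\theta(x+z)-\theta(y))$ and $\omega(\xi)-(\theta(x)-\theta(y+z))$. Each is therefore at least $\omega(\xi)-\omega(\xi+|z|)\geq-\omega'(\xi)|z|$, and so each is at most $d(z)+\omega'(\xi)|z|$. Letting $z\to0$ in the lower bound gives the estimate on $\nabla\theta(x)$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

We first prove a gradient bound that needs only a finite piece of the Osgood integral, and that tolerates a small additional drift.

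\begin{proposition}[\bf Gradient bound]\label{prop:grad}
Given $\sigma$ and $A$, there are $\kappa\in(0,1)$ and $C_*>0$ with the following property. Let $\mu$ be a $\sigma$-weight, and let $\theta$ be a smooth solution on $\TT^2\times[0,T]$ of
\[
\partial_t\theta+(v+w)\cdot\nabla\theta+\LL\theta=0,
\]
where $v$ is obtained from $\theta$ by a law satisfying \eqref{eq:law}, and $\|\nabla w\|_{L^\infty}\leq\kappa$. If $N\geq1$ and
\begin{equation}\label{eq:finite}
\int_1^N\frac{dr}{r\mu(r)}>C_*\|\theta_0\|_{C^1},
\end{equation}
then $\|\nabla\theta(t)\|_{L^\infty}\leq N$ on $[0,T]$.
\end{proposition}

Theorem~\ref{thm:sharp}(i) is the case $w=0$. The proof occupies the next three subsections, in which $C$ and $c$ depend only on $\sigma$ and $A$. Mollifying $\mu$ in the variable $\ln r$ preserves \eqref{eq:weight} and changes $\mu$ by at most a factor of $2$, so we may assume that $\mu$ is smooth.

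\subsection{A family of moduli of continuity}
Put $B=\kappa N/\mu(N)\leq N$. Let $\omega$ be the continuous function with $\omega(0)=0$ and
\begin{align}
\omega'(\xi)&=B\Big(1-\frac12(N\xi)^{1-\sigma}\Big),&&0<\xi<1/N,\label{eq:om:1}\\
\omega'(\xi)&=\frac{\kappa}{4\xi\mu(1/\xi)},&&\xi\geq1/N.\label{eq:om:2}
\end{align}
On $(0,1/N)$ the function $\omega''$ is negative and increasing, with $\omega''(0+)=-\infty$. At $1/N$ the derivative $\omega'$ drops from $B/2$ to $B/4$. For $\eta\geq\xi\geq1/N$, \eqref{eq:weight} gives $\omega'(\eta)\leq(\eta/\xi)^{\sigma-1}\omega'(\xi)$. Thus $\omega$ is a modulus of continuity. Integrating the last inequality and using $\xi\omega'(\xi)\leq\omega(\xi)$, we get
\begin{equation}\label{eq:doubling}
\omega(2\xi)-\omega(\xi)\leq\frac{2^\sigma-1}{\sigma}\,\omega(\xi)\quad\text{for }\xi\geq1/N,\qquad\text{where }\frac{2^\sigma-1}{\sigma}<1.
\end{equation}

The function $F(\xi)=\mu(1/\xi)\omega(\xi)$ will measure the velocity at scale $\xi$. It satisfies
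\begin{align}
F(\xi)&\leq\kappa(N\xi)^{1-\sigma},&&\xi\leq1/N,\label{eq:F:1}\\
F(\eta)&\leq(1+1/\sigma)(\eta/\xi)^\sigma F(\xi),&&\eta\geq\xi\geq1/N.\label{eq:F:2}
\end{align}
The first bound follows from $\omega(\xi)\leq B\xi$ and \eqref{eq:weight}. For the second, \eqref{eq:weight} and \eqref{eq:om:2} give
\[
F(\eta)\leq\Big(\frac\eta\xi\Big)^\sigma F(\xi)+\frac\kappa4\int_\xi^\eta\Big(\frac\eta\rho\Big)^\sigma\frac{d\rho}\rho\leq\Big(\frac\eta\xi\Big)^\sigma\Big(F(\xi)+\frac{\kappa}{4\sigma}\Big),
\]
while $F(\xi)\geq\mu(1/\xi)\,\xi\omega'(\xi)=\kappa/4$.

\subsection{Modulus of continuity for the initial data}
By \eqref{eq:om:2} and \eqref{eq:finite}, if $C_*$ is a large multiple of $1/\kappa$, then
\[
\omega(1)\geq\frac\kappa4\int_1^N\frac{dr}{r\mu(r)}>2\|\theta_0\|_{C^1}.
\]
Concavity gives $\omega(\xi)\geq\omega(1)\min\{\xi,1\}$, so $\theta_0$ obeys $\omega$.

\subsection{Conservation of the modulus of continuity}
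Since $\omega'(0+)=B\leq N$, it suffices to exclude the breakthrough scenario. At a breakthrough, the equation and Lemma~\ref{lemma:osc} give
\begin{equation}\label{eq:break}
0\leq\partial_t\big(\theta(x)-\theta(y)\big)\leq\big(|v(x)-v(y)|+\kappa\xi\big)\omega'(\xi)-\DD.
\end{equation}
We show that the right side is negative when $\kappa$ is small. By \eqref{eq:law}, $v=\sum_{j\geq0}v_j$ with
\begin{equation}\label{eq:vj}
v_j(p)=\int_{[-\pi,\pi]^2}K_j(p,p+z)\big(\theta(p+z)-\theta(p)\big)\,dz.
\end{equation}
The same formula holds for $\nabla v_j$, with $\nabla_xK_j$ in place of $K_j$. As $\omega(|z|)\leq(1+2^j|z|)\omega(2^{-j})$, it follows that
\begin{equation}\label{eq:vj:bound}
\|v_j\|_{L^\infty}+2^{-j}\|\nabla v_j\|_{L^\infty}\leq CF(2^{-j}).
\end{equation}

\subsection*{The case $0<\xi<1/N$}
For $2^{-j}>1/N$, \eqref{eq:F:1} and \eqref{eq:F:2} give $F(2^{-j})\leq C\kappa(N2^{-j})^\sigma$. For $2^{-j}\leq 1/N$ we use \eqref{eq:F:1}. Summing the geometric series,
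\[
|v(x)-v(y)|\leq C\sum_{2^{-j}\leq\xi}F(2^{-j})+C\xi\sum_{2^{-j}>\xi}2^jF(2^{-j})\leq C\kappa\big((N\xi)^{1-\sigma}+N\xi\big).
\]
Since $\xi\leq N\xi\leq(N\xi)^{1-\sigma}$, the drift term in \eqref{eq:break} is at most $C\kappa B(N\xi)^{1-\sigma}$.

Let $0<\eta<\xi/2$. By concavity $\omega(\xi+2\eta)\leq\omega(\xi)+2\eta\omega'(\xi)$. Since $\omega''$ is increasing on $(0,\xi]$, we also have $\omega(\xi-2\eta)\leq\omega(\xi)-2\eta\omega'(\xi)+2\eta^2\omega''(\xi)$. The first integral in Lemma~\ref{lemma:D} now gives
\[
\DD\geq-\frac1\pi\xi\omega''(\xi)=\frac{1-\sigma}{2\pi}B(N\xi)^{1-\sigma}.
\]
This contradicts \eqref{eq:break} for small $\kappa$.

\subsection*{The case $\xi\geq1/N$}
Concavity implies $\omega(2\eta+\xi)-\omega(2\eta-\xi)\leq\omega(2\xi)$. The second integral in Lemma~\ref{lemma:D} and \eqref{eq:doubling} therefore give
\begin{equation}\label{eq:D:far}
\DD\geq c\,\omega(\xi)/\xi\geq c\,\omega'(\xi).
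\end{equation}
For the large scales, \eqref{eq:vj:bound}, \eqref{eq:F:2} and \eqref{eq:D:far} yield
\[
\sum_{2^{-j}>\xi}|v_j(x)-v_j(y)|\leq CF(\xi)\sum_{2^{-j}>\xi}(2^j\xi)^{1-\sigma}\leq C\xi\mu(1/\xi)\DD.
\]
For the small scales we insert \eqref{eq:osc} into \eqref{eq:vj}. Since $2^{2j}(1+2^j|z|)^{-4}\leq2^{-j}|z|^{-3}$,
\[
\sum_{2^{-j}\leq\xi}\big(|v_j(x)|+|v_j(y)|\big)\leq C\sum_{2^{-j}\leq\xi}\mu(2^j)2^{-j}\big(\DD+\omega'(\xi)\big)\leq C\xi\mu(1/\xi)\DD.
\]
Now $\xi\mu(1/\xi)\omega'(\xi)=\kappa/4$, and $\xi\omega'(\xi)\leq C\DD$ because $\xi\leq\pi\sqrt2$. Hence the right side of \eqref{eq:break} is at most $(C\kappa-1)\DD$, which is negative for small $\kappa$. This proves Proposition~\ref{prop:grad}.

\subsection{Splitting the velocity}
We turn to Theorem~\ref{thm:main}. From now on constants may depend on $m,\sigma,\lambda,s$ and $\theta_0$, but not on the index $n$ in \eqref{eq:criterion}, which will be taken large.

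Write $\mu=\mu_n$. Let $N$ be the largest $r\in[1,N_n]$ for which $\mu(r)\leq\ln^2(er)$. Since $\int_1^\infty dr/(r\ln^2(er))=1$, such an $r$ exists for large $n$, and replacing $N_n$ by $N$ lowers the integral in \eqref{eq:criterion} by at most $1$. In particular $N\to\infty$ as $n\to\infty$, because $\mu\geq1$. With $\ell=\ln^2(eN)$ we have
\begin{equation}\label{eq:mu:N}
\mu(r)\leq\ell\max\{r/N,N/r\}^\sigma.
\end{equation}

Let $S=N^\lambda$ and $\Gamma(r)=m(r)/r$. For $j\geq0$ define
\[
g_j(r)=\big(\Gamma(r)-\Gamma(S)\big)\chi(2^{-j}r),\qquad\psi_j=g_j(\LL)\theta.
\]
Let $J=\{j\geq0:2^{j+1}\leq S\}$, and set
\[
v=\sum_{j\in J}\nabla^\perp\psi_j,\qquad w=\sum_{j\notin J}\nabla^\perp\psi_j.
\]
Then $u=v+w+\Gamma(S)\nabla^\perp\theta$, so that
\[
u\cdot\nabla\theta=(v+w)\cdot\nabla\theta.
\]
We have $\Gamma'=-(m-rm')/r^2$. For $1/2\leq r\leq S$, \eqref{eq:criterion} and \eqref{eq:weight} therefore give
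\[
|\Gamma(r)-\Gamma(S)|\leq\int_r^S\frac{\mu(\rho)}{\rho^2}\,d\rho\leq\frac{\mu(r)}{(1-\sigma)r},\qquad |r^k\Gamma^{(k)}(r)|\leq C\frac{\mu(r)}r\quad(1\leq k\leq4).
\]
For $r\geq S/4$ we use \eqref{eq:m:order} instead. Thus Lemma~\ref{lemma:block} applies to $g_j$ with
\begin{equation}\label{eq:Gj}
G_j=C\mu(2^j)2^{-j}\quad(j\in J),\qquad G_j=CS^{\beta-1}\quad(j\notin J).
\end{equation}
By \eqref{eq:kernel}, $\theta\mapsto v$ is a law of size $\mu$, with $A$ independent of $n$. Hence $\kappa$ and $C_*$ are independent of $n$, and \eqref{eq:finite} holds for large $n$.

\subsection{Control of the high frequencies}
By hypothesis $\lambda(3/2-\beta)>3/2$, and so $\lambda>1$. We choose $\eps>0$ small and then an integer $s\geq4$ large. Define $\eps_1$ by $1+\eps_1=(1+\eps)s/(s-2)$, so that $\eps_1\downarrow\eps$ as $s\to\infty$. We can ensure that
\begin{equation}\label{eq:param}
\eps_2:=\sigma\eps+\eps_1-\eps<\eps,\qquad \frac32+\eps_1<\lambda\Big(\frac32-\beta\Big),\qquad(1+\eps)s<\lambda(s-3).
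\end{equation}
Put $L=N^{1+\eps}$ and $L_1=N^{1+\eps_1}$, so that $L_1^{s-2}=L^s$. We claim that for large $n$
\begin{equation}\label{eq:claim}
X(t)<L^s\qquad\text{on the whole interval of existence.}
\end{equation}
Since $H^s\subset C^2$, the theorem follows from \eqref{eq:claim} and Proposition~\ref{prop:LWP}.

For large $n$ we have $X(0)<L^s$. Suppose that $T>0$ is the first time at which $X=L^s$. On $[0,T]$, Bernstein's inequality gives $\|\nabla^2\psi_j\|_{L^\infty}\leq CG_j2^{j(3-s)}L^s$. By the last condition in \eqref{eq:param},
\begin{equation}\label{eq:w}
\|\nabla w\|_{L^\infty}\leq\sum_{j\notin J}\|\nabla^2\psi_j\|_{L^\infty}\leq CS^{3-s}L^s\leq\kappa
\end{equation}
for large $n$. Proposition~\ref{prop:grad} then shows that $\|\nabla\theta\|_{L^\infty}\leq N$ on $[0,T]$.

The remaining estimates are made at time $T$. The bounds on $\|\theta\|_{L^\infty}$, $\|\nabla\theta\|_{L^\infty}$ and $X$, together with \eqref{eq:kernel}, give
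\[
\|\nabla^2\psi_j\|_{L^\infty}\leq CG_j2^j\min\big\{2^j,\,N,\,(2^{-j}L_1)^{s-2}\big\}.
\]
The same bound holds for $\chi(2^{-j}\LL)\theta$, with $G_j$ replaced by $1$. Summing in $j$ with the help of \eqref{eq:mu:N} and \eqref{eq:Gj}, we obtain
\begin{equation}\label{eq:second}
\|\nabla^2\theta\|_{L^\infty}\leq CNL_1,\qquad\sum_{j\in J}\|\nabla^2\psi_j\|_{L^\infty}\leq C\ell N^{1+\sigma\eps_1}\leq C\ell N^{1+\eps_2}.
\end{equation}
We now apply \eqref{eq:block} to each block in the $H^s$ energy identity. Using \eqref{eq:w} and \eqref{eq:second},
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}X^2+Y^2\leq C\ell N^{1+\eps_2}X^2+CNX\sum_{j\geq0}G_j\min\{2^j,L_1\}X_j.
\end{equation}
We split the last sum into four ranges. For $j\in J$ we use \eqref{eq:mu:N}, together with $X_j\leq C2^{js}$ in the first range and $X_j\leq X$ in the next two. For $j\notin J$ we use $X_j\leq C2^{-j/2}Y$. This gives
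\begin{align*}
\sum_{j\in J,\ 2^j\leq N}G_j2^jX_j&\leq C\ell N^s\leq C\ell X,\\
\sum_{j\in J,\ N<2^j\leq L}G_j2^jX_j&\leq C\ell N^{\sigma\eps}X,\\
\sum_{j\in J,\ 2^j>L}G_jL_1X_j&\leq C\ell N^{\sigma\eps}\frac{L_1}{L}X=C\ell N^{\eps_2}X,\\
\sum_{j\notin J}G_jL_1X_j&\leq CL_1S^{\beta-3/2}Y.
\end{align*}
Since $X=L^s$, \eqref{eq:YX} says that $X^2\leq CY^2/L$. Therefore \eqref{eq:energy} becomes
\[
\frac12\frac d{dt}X^2+Y^2\leq C\Big(\ell N^{\eps_2-\eps}+N^{\frac32+\eps_1-\frac\eps2-\lambda(\frac32-\beta)}\Big)Y^2.
\]
Both exponents are negative by \eqref{eq:param}. For large $n$ we conclude that $\frac d{dt}X^2<0$ at time $T$, contrary to the definition of $T$. This proves \eqref{eq:claim} and Theorem~\ref{thm:main}. \qed

\subsection{Symbols that satisfy the criterion}

\begin{proof}[Proof of Corollary~\ref{cor:osgood}]
Here $b\leq Cm$. Fix $\sigma\in(\beta,1)$ and define the $\sigma$-weight
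\[
\mu(r)=\max\Big\{1,\ \sup_{\rho\geq1/2}b(\rho)\min\{r/\rho,\rho/r\}^\sigma\Big\}.
\]
Let $a=\sigma/(\sigma-\beta)$ and $r\geq1$. The terms with $\rho\leq r^a$ are at most $Cm(r^a)$. Those with $\rho>r^a$ are at most $C\rho^{\beta-\sigma}r^\sigma\leq C$. Thus $\mu(r)\leq Cm(r^a)$, and the substitution $r\mapsto r^a$ in \eqref{eq:osgood} shows that $\int_1^\infty dr/(r\mu(r))=\infty$. So \eqref{eq:criterion} holds with $\mu_n=\mu$, $N_n=n$ and any $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
The inequality $\beta>6\alpha/(1+5\alpha)$ is equivalent to
\[
(1-\beta)\frac{3}{3-2\beta}(1+\alpha)<1-\alpha.
\]
We can therefore fix $\sigma\in(0,1)$, $\lambda>3/(3-2\beta)$ and $\tau>1+\alpha/\sigma$ with $(1-\beta)\lambda\tau\leq1-\alpha$.

Given positive numbers $t_n\to\infty$, let $t_n'=\lambda\tau t_n+1$. We define a continuous function $f$ on $\RR$ that equals $\alpha t$ except on a sequence of excursions. The $n$th excursion starts at $t_n$, has slope $1$ until $t_n'$, and is then constant until it meets the line $\alpha t$ again. We let $t_n$ grow fast enough that the excursions are disjoint; the gaps between them may be as long as we wish. On the $n$th excursion $f(t)-\beta t$ is largest at $t_n'$, where it equals
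\[
\big((1-\beta)\lambda\tau-(1-\alpha)\big)t_n+1-\beta\leq1.
\]
Thus $\alpha t\leq f(t)\leq\beta t+2$ for $t\geq-2$.

Let $\tilde f$ be the convolution of $f$ with a smooth even probability density supported in $[-1,1]$, and put $m(r)=\exp\tilde f(\ln r)$. We have $0\leq\tilde f'\leq1$, all higher derivatives of $\tilde f$ are bounded, and $\tilde f=f$ at distance at least $1$ from the corners of $f$. Hence $m$ has all the stated pointwise properties.

It remains to check \eqref{eq:criterion}. Let $R_n=e^{t_n}$ and $N_n=R_n^\tau$. On $[eR_n,N_n^\lambda]$ the symbol is a multiple of $r$, so $b=0$ there. On $[1/2,eR_n]$ we have $b\leq Cm(eR_n)\leq C'R_n^\alpha$. We may therefore take
\[
\mu_n(r)=\max\big\{1,\ C'R_n^\alpha\min\{1,eR_n/r\}^\sigma\big\}.
\]
This weight equals $1$ for $r\geq CR_n^{1+\alpha/\sigma}$, so
\[
\int_1^{N_n}\frac{dr}{r\mu_n(r)}\geq(\tau-1-\alpha/\sigma)t_n-C\to\infty.\qedhere
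\]
\end{proof}

\section{Finite time blow-up for a general law}\label{sec:blowup}

In this section we prove Theorem~\ref{thm:sharp}(ii). If $\theta$ solves
\begin{equation}\label{eq:nu}
\partial_t\theta+u\cdot\nabla\theta+\nu\LL\theta=0,\qquad u=\nabla^\perp\OP\theta,
\end{equation}
then $\nu^{-1}\theta(x,t/\nu)$ solves the same system with $\nu=1$. It is therefore enough to find a singular solution of \eqref{eq:nu} for one small $\nu>0$.

\subsection{Construction of the law}
We first replace $\mu$ by a smaller and more regular function. For $0<z\leq1$ let
\[
\frac1{M(z)}=\frac1{2\pi}\int_1^\infty\frac{1}{(rz)^{1/4}+(rz)^{-1/4}}\,\frac{dr}{r\mu(r)}.
\]
The function $(r^{1/4}+r^{-1/4})^{-1}$ has integral $2\pi$ against $dr/r$ on $(0,\infty)$. This gives the first two of the following properties, and restricting the integral to $1/z\leq r\leq2/z$ gives the third:
\begin{equation}\label{eq:M}
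M\geq1,\qquad\int_0^1\frac{dz}{zM(z)}<\infty,\qquad M(z)\leq C\mu(1/z).
\end{equation}
Differentiating under the integral sign, we find $|zM'|\leq M/4$ and $|z^kM^{(k)}|\leq C_kM$. In particular $M(z)\leq M(1)z^{-1/4}$.

The function $q(z)=\int\chi(r)\sin(rz)\,dr$ is odd and Schwartz, and its Fourier transform vanishes near the origin. Also $q'(0)>0$ and $\int_0^\infty q=\int\chi(r)\,dr/r>0$. For $H\geq16$ put
\[
\eta(z)=\frac{Hq(z/H)}{q'(0)},\qquad\phi(y)=\frac{c_0}He^{-y_1^2}q(y_2/H),
\]
where $c_0$ is chosen so that $\int_{\RR^2}\phi(y)\sgn y_2\,dy=1$. Both $c_0$ and $\|\phi\|_{L^1}$ are independent of $H$. For $j\geq1$ and $x\in[-\pi,\pi]^2$ define
\begin{gather*}
\phi_j(x)=2^{2j}\sum_{k\in\ZZ^2}\phi\big(2^j(x+2\pi k)\big),\qquad\eta_j(x_1)=2^{-j}\sum_{k\in\ZZ}\eta\big(2^j(x_1+2\pi k)\big),\\
h_j(x)=-\eta_j(x_1)\,\sgn(x_2)\,M(|x_2|)\,\chi(2^j|x_2|).
\end{gather*}
These are smooth functions on $\TT^2$.

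Let $\eps\in(0,1/8)$ be a small absolute constant, to be fixed in \eqref{eq:u:cone}, and let
\[
E=\{y:\ |y_1|\leq H^{1/4},\ H^{1/2}\leq|y_2|\leq H^2\}.
\]
We choose $H$ large, and then $j_0$ large, so that with $z_0=2^{-j_0}$
\begin{equation}\label{eq:choices}
\begin{gathered}
\int_{\RR^2\setminus E}|\phi|\leq\eps,\qquad H^{-1/2}\leq\eps,\qquad 3H^4z_0^2\leq\eps,\\
|\eta_j'(x_1)-1|\leq\eps\quad\text{for }j\geq j_0,\ |x_1|\leq3\cdot2^{-j}.
\end{gathered}
\end{equation}
The law is given by the symmetric operator
\[
\OP=\sum_{j\geq j_0}\OP_j,\qquad\OP_j\theta=\langle\theta,\phi_j\rangle h_j+\langle\theta,h_j\rangle\phi_j.
\]
The functions $\phi_j$ and $h_j$ have mean zero, and on $[-\pi,\pi]^2$
\begin{equation}\label{eq:phi:h}
|\nabla^k\phi_j|\leq\frac{C_k2^{j(k+2)}}{(1+2^j|x|)^4},\qquad|\nabla^kh_j|\leq\frac{C_kM(2^{-j})2^{j(k-1)}}{(1+2^j|x|)^4}.
\end{equation}
By \eqref{eq:M} and \eqref{eq:phi:h}, the kernels of $\nabla^\perp\OP_j$ satisfy \eqref{eq:law}. Thus $\nabla^\perp\OP$ is a law of size $\mu$.

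\subsection{Local theory and symmetry}
By \eqref{eq:phi:h}, the operator $\nabla^k\OP_j$ has norm at most $C_k2^{j(k-3/4)}$ on $L^2$ and on $L^\infty$. It annihilates all frequencies $|\zeta|\leq c2^j$, because $\hat q$ vanishes near the origin. Summing in $j$,
\begin{equation}\label{eq:T:map}
\|\nabla^ku\|_{L^2}\leq C_k\|\LL^{k+1/3}\theta\|_{L^2}\quad(k\geq0),\qquad\|\nabla u\|_{L^\infty}\leq C\|\nabla\theta\|_{C^{1/3}}.
\end{equation}
Let $Z=\|\nabla\theta\|_{L^\infty}$ and $p=1/(3s-6)$, so that $p<1/s$ for $s\geq4$. By interpolation, $\|\nabla u\|_{L^\infty}\leq CZ^{1-p}X^p$ and $\|\nabla^su\|_{L^2}\leq CX^{1/3}Y^{2/3}$. The product estimate \eqref{eq:moser} and Young's inequality give
\begin{align*}
\frac12\frac d{dt}X^2+\nu Y^2&\leq C\big(\|\nabla u\|_{L^\infty}X+Z\|\nabla^su\|_{L^2}\big)X\\
&\leq CZ^{1-p}X^{2+p}+C_\nu Z^{3/2}X^2+\frac\nu2Y^2.
\end{align*}
Since $Z\leq CX$, Galerkin approximation yields a local solution. By \eqref{eq:YX} and $p<1/s$, every Sobolev norm stays bounded for as long as $Z$ does. So the solution is smooth, and continues for as long as $Z$ is bounded. For the difference $f$ of two solutions, \eqref{eq:T:map} with $k=0$ bounds the nonlinear term in the $L^2$ estimate by $CZ\|\LL^{1/3}f\|_{L^2}\|f\|_{L^2}$. The dissipation and Gr\"onwall's inequality then give uniqueness.

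The function $\phi_j$ is even in $x_1$ and odd in $x_2$, while $h_j$ is odd in both variables. Consequently, if $\theta$ is a solution, so are $\theta(-x_1,x_2,t)$ and $-\theta(x_1,-x_2,t)$. By uniqueness, a solution that is initially even in $x_1$ and odd in $x_2$ remains so. For such a solution $\langle\theta,h_j\rangle=0$, and
\begin{equation}\label{eq:aj}
u=\sum_{j\geq j_0}a_j(t)\nabla^\perp h_j,\qquad a_j(t)=\int_{\RR^2}\theta(2^{-j}y,t)\phi(y)\,dy.
\end{equation}

\subsection{A collapsing barrier}
Let $Q(z)=2(2-z)_+^3$ and $\rho(t)=\rho_0-t/4$. For $x\in\RR\times(0,1)$ and $0\leq t<4\rho_0$ define
\[
\Phi(x,t)=1-\eps-\frac{x_1^2}{x_2^2}-3x_2^2-Q\Big(\frac{x_2}{\rho(t)}\Big)-C_2t-2C_1\nu\int_{x_2}^1\frac{dz}{zM(z)}.
\]
Here $C_1\geq1$ is the absolute constant in \eqref{eq:touch} below, and $C_2$ is a large constant that depends only on the law. Once they are fixed, we take $\rho_0$ and $\nu$ so small that
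\begin{equation}\label{eq:small}
2\rho_0<z_0,\qquad4C_2\rho_0\leq\eps,\qquad2C_1\nu\leq1,\qquad2C_1\nu\int_0^1\frac{dz}{zM(z)}\leq\eps.
\end{equation}
The last requirement is where the failure of the Osgood condition is used.

Let $\theta_0$ be a smooth, odd, periodic function of $x_2$ alone, with $|\theta_0|\leq1$ and $\theta_0=1$ for $\rho_0\leq x_2\leq1$. Let $[0,T_*)$ be the interval of existence of the corresponding solution, on which $|\theta|\leq1$. We claim that
\begin{equation}\label{eq:barrier}
\theta>\Phi\qquad\text{for }0\leq t<\min\{T_*,4\rho_0\}.
\end{equation}
The inequality $\Phi\geq-1$ can hold only where
\begin{equation}\label{eq:cone}
\rho(t)<x_2\leq\sqrt{2/3},\qquad|x_1|\leq\sqrt2\,x_2.
\end{equation}
Hence \eqref{eq:barrier} holds at $t=0$. If it fails later, there is a first time $t$ and a point $x$ satisfying \eqref{eq:cone} with $\theta(x,t)=\Phi(x,t)$. At that time $\theta\geq\Phi$ on all of $\RR\times(0,1)$.

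On the disc of radius $x_2/10$ about $x$ we have $|\nabla^2\Phi|\leq Cx_2^{-2}$, with $C$ absolute. In the singular integral for $\LL\theta(x)$ we use $\theta\geq\Phi$ inside this disc and $|\theta|\leq1$ outside it. This gives $\LL\theta(x)\leq C_1/x_2$, with $C_1$ absolute. At the contact point $\partial_t\theta\leq\partial_t\Phi$ and $\nabla\theta=\nabla\Phi$, so
\begin{equation}\label{eq:touch}
\partial_t\Phi+u\cdot\nabla\Phi\geq-\nu\LL\theta(x)\geq-\frac{C_1\nu}{x_2}.
\end{equation}
We show that this is impossible.

\subsection*{The case $x_2>z_0$}
The term containing $Q$ vanishes near $x$, and $|\nabla\Phi|\leq C/z_0$. Only $j=j_0$ contributes to $u(x)$, and $|a_{j_0}|\leq\|\phi\|_{L^1}$. Thus $u\cdot\nabla\Phi$ is bounded by a constant that depends only on the law. Since $\partial_t\Phi=-C_2$, \eqref{eq:touch} fails for large $C_2$.

\subsection*{The case $x_2\leq z_0$}
Only indices with $1/2<2^jx_2<2$ contribute to $u(x)$. For these, \eqref{eq:cone} gives $2^{-j}>\rho(t)/2$ and $|x_1|\leq3\cdot2^{-j}$. If $y\in E$ and $y_2>0$, then $2^{-j}y_2\geq2\rho(t)$, so $Q$ does not contribute to $\Phi(2^{-j}y,t)$. By \eqref{eq:choices} and \eqref{eq:small},
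\[
1\geq\theta(2^{-j}y,t)\geq\Phi(2^{-j}y,t)\geq1-5\eps.
\]
By oddness, $|\theta(2^{-j}y,t)-\sgn y_2|\leq5\eps$ on all of $E$. It follows from \eqref{eq:aj} that $|a_j-1|\leq5\eps\|\phi\|_{L^1}+2\eps$. Together with \eqref{eq:choices}, this gives
\[
|a_j\eta_j'(x_1)-1|\leq C\eps,\qquad|a_j\eta_j(x_1)-x_1|\leq C\eps|x_1|,
\]
with $C$ absolute. The velocity at $x$ is
\[
u_1=\sum_{j\geq j_0}a_j\eta_j(x_1)\,\partial_2\big(M(x_2)\chi(2^jx_2)\big),\qquad u_2=-M(x_2)\sum_{j\geq j_0}a_j\eta_j'(x_1)\chi(2^jx_2).
\]
Recall that $\sum_{j\geq j_0}\chi(2^jz)=1$ for $0<z\leq z_0$, and that $|zM'|\leq M/4$. For a sufficiently small absolute $\eps$ we conclude that
\begin{equation}\label{eq:u:cone}
-2M(x_2)\leq u_2\leq-\frac{M(x_2)}2,\qquad|u_1|\leq\frac{|x_1|M(x_2)}{2x_2}.
\end{equation}
We also know that $M\geq1$, that $Q'\leq0$, and that $Q'$ vanishes on $[2,\infty)$. Therefore
\begin{gather*}
u\cdot\nabla\frac{x_1^2}{x_2^2}=\frac{2x_1u_1}{x_2^2}-\frac{2x_1^2u_2}{x_2^3}\geq0,\\
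(\partial_t+u\cdot\nabla)Q\Big(\frac{x_2}\rho\Big)=\frac1\rho Q'\Big(\frac{x_2}\rho\Big)\Big(u_2+\frac{x_2}{4\rho}\Big)\geq0.
\end{gather*}
The remaining terms of $\Phi$ give
\[
\partial_t\Phi+u\cdot\nabla\Phi\leq-6x_2u_2-C_2+\frac{2C_1\nu u_2}{x_2M(x_2)}\leq12M(1)-C_2-\frac{C_1\nu}{x_2}.
\]
This contradicts \eqref{eq:touch} once $C_2>12M(1)$, and \eqref{eq:barrier} is proved.

Finally, \eqref{eq:barrier} gives $\theta(0,2\rho(t),t)\geq1-4\eps\geq1/2$, whereas $\theta(0,0,t)=0$ by oddness. Hence
\[
\|\nabla\theta(t)\|_{L^\infty}\geq\frac1{4\rho_0-t}\qquad\text{for }t<\min\{T_*,4\rho_0\}.
\]
Thus $T_*\leq4\rho_0$, and by the continuation criterion $\|\nabla\theta\|_{L^\infty}$ is unbounded on $[0,T_*)$. This completes the proof of Theorem~\ref{thm:sharp}. \qed

\section{Appendix}\label{sec:app}

We use the following standard consequence of the Gagliardo-Nirenberg inequalities (see \cite[Chapter 13, Section 3]{Taylor}). For smooth mean zero functions $f,h$ on $\TT^2$ and integers $0\leq i\leq k$,
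\begin{equation}\label{eq:moser}
\big\||\nabla^if|\,|\nabla^{k-i}h|\big\|_{L^2}\leq C_k\big(\|f\|_{L^\infty}\|\nabla^kh\|_{L^2}+\|h\|_{L^\infty}\|\nabla^kf\|_{L^2}\big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemma:block}]
For the kernel on $\RR^2$, \eqref{eq:kernel} follows by estimating the Fourier integral directly when $2^j|z|\leq1$, and after four integrations by parts otherwise. Periodization preserves the bound.

We next prove that for every smooth real $f$
\begin{equation}\label{eq:comm}
\big|\langle\nabla^\perp g(\LL)f\cdot\nabla\theta,f\rangle\big|\leq CG\|\nabla^2\theta\|_{L^\infty}\|P_jf\|_{L^2}\|f\|_{L^2}.
\end{equation}
Let $V=\nabla^\perp\theta$. The operator $V\cdot\nabla$ is antisymmetric and $g(\LL)$ is symmetric. So the left side of \eqref{eq:comm} equals $\frac12|\langle\mathcal Cf,f\rangle|$, where
\[
\mathcal Cf(x)=[V\cdot\nabla,g(\LL)]f(x)=\int_{\TT^2}\nabla W(x-y)\cdot\big(V(x)-V(y)\big)f(y)\,dy.
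\]
By \eqref{eq:kernel}, $\int|z||\nabla W(z)|\,dz\leq CG$. Hence $\mathcal C$ has norm at most $CG\|\nabla^2\theta\|_{L^\infty}$ on $L^2$. Since $g(\LL)(1-P_j)=0$, we also have $(1-P_j)\mathcal C(1-P_j)=0$, and \eqref{eq:comm} follows.

Now expand $I$ by the Leibniz rule, and let $i$ be the number of derivatives that fall on $\nabla^\perp\psi$. The term $i=0$ vanishes by incompressibility. For $1\leq i\leq s$ we apply \eqref{eq:moser} to $\nabla^2\psi$ and $\nabla\theta$, with $k=s-1$. As $\|\nabla^{s+1}\psi\|_{L^2}\leq CG2^jX_j$, this proves \eqref{eq:block} with the first entry of the minimum.

Alternatively, for $1\leq i\leq s-1$ we apply \eqref{eq:moser} to $\nabla^2\psi$ and $\nabla^2\theta$, with $k=s-2$, and use $\|\nabla^s\psi\|_{L^2}\leq GX_j$. For $i=s$ we apply \eqref{eq:comm} to each component of $\nabla^s\theta$. This proves \eqref{eq:block} with the second entry.
\end{proof}

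\begin{proof}[Proof of Proposition~\ref{prop:LWP}]
By \eqref{eq:m:order}, Lemma~\ref{lemma:block} applies to $g(r)=r^{-1}m(r)\chi(2^{-j}r)$ with $G=C2^{j(\beta-1)}$, which is summable over $j\geq0$. By \eqref{eq:kernel}, $\|\nabla^2g(\LL)\theta\|_{L^\infty}\leq CG\|\nabla^2\theta\|_{L^\infty}$. Summing \eqref{eq:block} over $j$ gives
\[
\frac d{dt}X^2\leq C_s\|\nabla^2\theta\|_{L^\infty}X^2\qquad\text{for every }s\geq4.
\]
The Galerkin approximations satisfy the same inequality. Since $H^4\subset C^2$, they are bounded in every $H^s$ on a time interval that depends only on $\|\theta_0\|_{H^4}$. A subsequence converges to a smooth solution, and the inequality above gives the continuation criterion. If $f$ is the difference of two smooth solutions, one of which is $\theta$, then summing \eqref{eq:comm} over $j$ gives $\frac d{dt}\|f\|_{L^2}^2\leq C\|\nabla^2\theta\|_{L^\infty}\|f\|_{L^2}^2$. This proves uniqueness.
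\end{proof}

\end{document}
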